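\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cyc}{\sum_{\rm cyc}}

\newenvironment{proof}{\par\noindent{\bf Proof.}}{$\qed$\par\bigskip}
\newcommand{\qed}{\enspace\vrule height6pt width4pt depth2pt}
\begin{document}

\title{Nilpotent groups of class three that are not\\ involutive Yang-Baxter groups
\thanks{2020 Mathematics Subject Classification: Primary 16T25, Secondary
20D15, 20E18, 17D25.\newline
Keywords: Yang-Baxter equation, set theoretic solution, IYB group, left
brace, metabelian group, pre-Lie ring, uniform pro-$p$ group.}}
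\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is proved that, for every prime $p$, there is a finite $p$-group of
nilpotency class $3$ which is not the permutation group of any finite
involutive non-degenerate set theoretic solution of the Yang-Baxter
equation. Equivalently, it is not the multiplicative group of a left brace.
Thus neither all finite groups of class $3$ nor all finite metabelian groups
are involutive Yang-Baxter (IYB) groups. Both the class and the derived
length are the least possible. The proof rests on a passage from IYB groups
to pre-Lie rings that is valid at every prime. This passage also determines
which compact $p$-adic analytic groups have an open uniform subgroup whose
congruence quotients are IYB groups. In particular, the solvable groups
$\SL_2(\Z/2^N\Z)$ and $\SL_2(\Z/3^N\Z)$ are not IYB groups for large $N$.
\end{abstract}

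\section{Introduction}

The study of set theoretic solutions of the Yang-Baxter equation was proposed
by Drinfeld \cite{drinfeld}. Etingof, Schedler and Soloviev \cite{ESS}
attached a permutation group to every finite involutive non-degenerate
solution, and proved that it is solvable. This group has a strong influence
on the solution. For instance, Ced\'o, Jespers and Okni\'nski
\cite{retract} showed that a square free solution is retractable whenever the
group is abelian. A basic problem of the theory, raised in \cite{CJR} and
recalled in \cite{retract}, is to find out which finite solvable groups arise
in this way.

Before stating the questions answered here, we fix the terminology. Let $X$
be a finite set and let $r\colon X^2\to X^2$ be a map, written
$r(x,y)=(\sigma_x(y),\gamma_y(x))$. The pair $(X,r)$ is an involutive
non-degenerate solution if
\begin{itemize}
\item[(1)] $r^2$ is the identity;
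\item[(2)] all the maps $\sigma_x$ and $\gamma_x$ are bijective;
\item[(3)] $r_{12}r_{23}r_{12}=r_{23}r_{12}r_{23}$ on $X^3$.
\end{itemize}
An \emph{IYB group} is a group isomorphic to
$\langle\sigma_x\mid x\in X\rangle$ for some such solution. By
\cite[Theorem~2.1]{CJR}, a finite group $G$ is an IYB group if and only if
there are a $G$-module $A$ and a bijection $\pi\colon G\to A$ such that
$\pi(gh)=\pi(g)+g\pi(h)$. In other words, $G$ acts simply transitively by
affine transformations on an abelian group, or $G$ is the multiplicative
group of a left brace in the sense of Rump \cite{rump-braces}. Sylow
subgroups of IYB groups are IYB groups, every finite nilpotent group of class
at most $2$ is an IYB group, and every finite solvable group embeds in an IYB
group \cite{CJR}.

A \emph{pre-Lie product} on a Lie ring is a biadditive product such that
$$x\cdot y-y\cdot x=[x,y],\qquad
x\cdot(y\cdot w)-y\cdot(x\cdot w)=[x,y]\cdot w.$$
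On a Lie algebra it is required to be bilinear. Benoist \cite{benoist} and
Burde \cite{burde} found nilpotent Lie algebras without such a product.
Following a suggestion of Rump \cite{rump-classical}, Bachiller
\cite{bachiller} turned one of them into the first solvable group that is not
an IYB group. It has order $p^{10}$ and class $9$, where $p$ is a
sufficiently large prime. Recently Gong \cite{gong} obtained another non-IYB
$p$-group from a congruence group, by an argument that applies to groups of
order $p^n$ with $n<p$, and derived from it a solvable non-IYB group whose
Sylow subgroups are IYB groups. A solvable non-IYB group of order $1944$ is
given in \cite{note}. In the positive direction, Meng, Ballester-Bolinches
and Jim\'enez-Seral \cite{MBJ}, extending a result of Ced\'o and Okni\'nski
\cite{CO}, proved that a finite solvable group is an IYB group if all its
Sylow subgroups have class at most $2$.

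The next cases are the subject of two questions, both recorded in the
introduction of \cite{bachiller}; see also \cite{problems}.
\begin{enumerate}
\item[I)] Is every finite nilpotent group of class $3$ an IYB group?
\item[II)] Is every finite metabelian group an IYB group?
\end{enumerate}
There was evidence for a positive answer to I). Every group of odd order and
class $3$ is a homomorphic image of an IYB group of class $3$ \cite{three},
and every finite dimensional real nilpotent Lie algebra of class $3$ has a
pre-Lie product \cite{scheuneman}. We show that both answers are negative for
$p$-groups, whatever the prime $p$. We know of no earlier non-IYB group that
is nilpotent and metabelian, or that is a $2$-group or a $3$-group.

In Section~\ref{Sect2} we pass from IYB groups to pre-Lie products. Passages
of this kind are known when $p$ is large compared with the composition length
of the group \cite{bachiller,smok,gong}. We remove the restriction on $p$, at
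the price of multiplying the Lie bracket by a bounded power of $p$. This
gives a characterization of the $p$-adic Lie algebras with a pre-Lie product
in terms of IYB groups, and it shows that $\SL_2(\Z/2^N\Z)$ and
$\SL_2(\Z/3^N\Z)$ are not IYB groups for large $N$.

In Section~\ref{Sect3} we isolate a linear part of the pre-Lie identity,
attached to a pair of alternating forms in dimension $n$, and we prove that
the number of conditions it imposes is of order $n^3$.

In Section~\ref{Sect4} we prove the main result, Theorem~\ref{main}: for
every prime $p$ and every $j\geq 1$ there is a finite $p$-group of class $3$
that is not a subgroup of index at most $j$ in any IYB group. Hence the bound
$2$ in the theorem of \cite{MBJ} cannot be relaxed at any prime. These groups
come from a genericity argument and are very large. We make no attempt to
find the smallest ones.

\section{IYB groups and pre-Lie products at an arbitrary prime}\label{Sect2}

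In this section $p$ is any prime. We shall use the following facts on uniform
pro-$p$ groups, for which we refer to \cite{DDMS}.
\begin{itemize}
\item[(U1)] Let $U$ be a Lie $\Z_p$-algebra, free of finite rank, with
$[U,U]\subseteq pU$ (with $[U,U]\subseteq 4U$ if $p=2$). The
Baker-Campbell-Hausdorff formula makes $U$ a uniform group. Every uniform
group arises in this way, and the continuous group homomorphisms between
uniform groups are exactly the Lie algebra homomorphisms (Theorems~9.8 and
9.10). The power $x^q$ equals $qx$, and $p^NU$ is a normal subgroup whose
cosets are its additive cosets (Corollary~4.15).
\item[(U2)] A closed subgroup of a uniform group of dimension at most $d$ has
a uniform open normal subgroup whose index is bounded in terms of $p$ and $d$
(Theorems~3.8, 3.10 and 4.5).
\item[(U3)] If $S$ is an associative unital $\Z_p$-algebra, free of finite
rank, then $\exp$ is an isomorphism from the uniform group $p^2S$ onto
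$1+p^2S$ (Section~6.3).
\end{itemize}
For $a\in p^2S$ we have $\exp(a)-1=aE(a)$, where
$E(a)=\sum_{i\geq0}a^i/(i+1)!$. The element $E(a)$ lies in $1+pS$, so it is a
unit, and it commutes with $a$.

A \emph{Lie quotient} of a uniform group $U$ is a finite set $L$, which is
both a Lie ring and a group, together with a surjection
$\varphi\colon U\to L$ that is a homomorphism for both structures. The
congruence quotients $U/p^NU$ are examples.

\begin{theorem}\label{transfer}
For all $d,j\geq 1$ there is a power $q$ of $p$ with the following property.
Let $L$ be a Lie quotient of a uniform group of dimension at most $d$. If the
group $L$ is a subgroup of index at most $j$ in an IYB group, then the Lie
ring $(L,+,q[\ ,\ ])$ has a pre-Lie product.
\end{theorem}

\begin{proof}
Here ``bounded'' means bounded in terms of $p,d,j$. Multiplying a pre-Lie
product by an integer multiplies its bracket by that integer. So it is enough
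to find a bounded $q$, possibly depending on $L$.

Let $G$ be the IYB group. Replacing it by a Sylow subgroup containing $L$, we
may assume that $G$ is a $p$-group, and clearly also that $G\neq1$. Let
$\pi\colon G\to A$ be a bijective cocycle. Put $M=A\oplus\Z/|A|\Z$,
$v=(0,1)\in M$ and $R=\End(M)$. The formula $\rho(g)(a,c)=(ga+c\pi(g),c)$
defines a homomorphism $\rho\colon G\to R^\times$. We have
$(\rho(g)-1)M\subseteq A$, and $G$ acts simply transitively on $v+A$.

We first bound $\nu=\dim M/pM$. Let $u$ be the least power of $p$ with
$u\geq\nu$. Since $G$ acts unipotently on $M/pM$, all $u$-th powers act
trivially. So the kernel of this action contains the set $uL$, and it has
index at most $ju^d$. The image of $v$ has an orbit of length $p^{\nu-1}$.
Thus $p^{\nu-1}\leq j(p\nu)^d$, and $\nu$ is bounded. Therefore $|R/p^2R|$ is
bounded, and there is a bounded power $q_1$ of $p$ such that
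$\rho(g^{q_1})\in1+p^2R$ for all $g\in G$.

Choose a surjection $\Z_p^\nu\to M$. Let $S$ be the ring of those
endomorphisms of $\Z_p^\nu$ that preserve its kernel. There is a natural
surjection $S\to R$, $a\mapsto\bar a$. Let $\varphi\colon U\to L$ be as in
the definition of a Lie quotient. Then
$$\Gamma=\{(x,a)\in U\times p^2S\mid
\rho(\varphi(x))=\overline{\exp(a)}\}$$
is a closed subgroup of a uniform group of dimension at most $d+\nu^2$, and
its projection to $U$ contains $q_1U$. By (U2), it has a uniform open normal
subgroup $\Delta$ of bounded index. By (U1), $\Delta$ is a Lie subring of
$U\times p^2S$. Its image $L_0$ in $L$ is a Lie subring containing $q_2L$,
for a bounded power $q_2$ of $p$.

For $(x,a)\in\Delta$ we have
\begin{equation}\label{unit}
\rho(\varphi(x))-1=\bar a\,\overline{E(a)}=\overline{E(a)}\,\bar a .
\end{equation}
In particular, $\varphi(x)=0$ implies $\bar a=0$. Hence
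$\varphi(x)\mapsto\bar a$ is a well defined homomorphism of Lie rings
$\ell\colon L_0\to R$. It also follows from (\ref{unit}) that
$\ell(x)M\subseteq A$ for $x\in L_0$, and that $\ell(x)v=0$ implies
$\rho(x)v=v$, that is, $x=0$. So $x\mapsto\ell(x)v$ embeds $(L_0,+)$ in $A$,
as a subgroup of index at most $jq_2^d$. Let $q_3$ be this index. There is an
additive map $\sigma\colon A\to L_0$ such that
$$\ell(\sigma(a))v=q_3a,\qquad \sigma(\ell(x)v)=q_3x
\qquad(a\in A,\ x\in L_0).$$
For $x,y\in L$ define $x\cdot y=\sigma\bigl(\ell(q_2x)\ell(q_2y)v\bigr)$, and
put $q=q_2^2q_3$. Then
$$x\cdot y-y\cdot x=\sigma\bigl(\ell(q_2^2[x,y])v\bigr)=q[x,y].$$
Moreover,
$x\cdot(y\cdot w)=q_2q_3\,\sigma\bigl(\ell(q_2x)\ell(q_2y)\ell(q_2w)v\bigr)$,
and therefore
$$x\cdot(y\cdot w)-y\cdot(x\cdot w)
=q_2q_3\,\sigma\bigl(\ell(q_2^2[x,y])\ell(q_2w)v\bigr)=q[x,y]\cdot w,$$
as required.
\end{proof}

The factor $q$ disappears in the limit, and one obtains an exact criterion.
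The implication (a)$\Rightarrow$(b) below is the familiar integration of a
pre-Lie product to an affine action; compare \cite{rump-classical,smok}.

\begin{theorem}\label{analytic}
Let $G$ be a compact $p$-adic analytic group with Lie algebra $\mathfrak g$
over $\Q_p$. The following conditions are equivalent.
\begin{itemize}
\item[(a)] $\mathfrak g$ has a pre-Lie product.
\item[(b)] $G$ has a uniform open subgroup $U$ such that $U/p^NU$ is an IYB
group for every $N$.
\item[(c)] There are a uniform open subgroup $U$ and an integer $j$ such
that, for infinitely many $N$, the group $U/p^NU$ is a subgroup of index at
most $j$ in an IYB group.
\end{itemize}
\end{theorem}

\begin{proof}
Recall that $\mathfrak g=\Q_p\otimes U$ for every uniform open subgroup $U$.
Assume (a). Replacing $U$ by a suitable $p^sU$, we may suppose that
$U\cdot U\subseteq p^2U$. Put $l_x(y)=x\cdot y$ and
$\ell(x)(y,c)=(x\cdot y+cx,0)$. Then $\ell$ is a Lie homomorphism from $U$ to
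$p^2\End(U\oplus p^2\Z_p)$, so $\exp\circ\,\ell$ is a group homomorphism. On
$\mathfrak g\oplus\Q_p$, the map $\exp\ell(x)$ sends $(y,1)$ to
$(\exp(l_x)y+E(l_x)x,1)$. This gives an affine action of the group $U$ on the
additive group $U/p^NU$. As $E(l_x)$ is invertible on $U$, the stabilizer of
$0$ is the normal subgroup $p^NU$. Comparing orders, we see that the quotient
group acts simply transitively. So (b) holds.

Clearly (b) implies (c). Assume (c). Theorem~\ref{transfer} gives pre-Lie
products on infinitely many of the Lie rings $(U/p^NU,+,q[\ ,\ ])$, with $q$
independent of $N$. Lift them to $\Z_p$-bilinear products on $U$. By
compactness, a subsequence converges. Its limit, divided by $q$, is a pre-Lie
product on $\mathfrak g$.
\end{proof}

\begin{corollary}\label{SL}
Let $p$ be a prime and $n\geq2$. For all sufficiently large $N$, the Sylow
$p$-subgroups of $\SL_n(\Z/p^N\Z)$ are not IYB groups. In particular, the
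solvable groups $\SL_2(\Z/2^N\Z)$ and $\SL_2(\Z/3^N\Z)$ are not IYB groups
for large $N$.
\end{corollary}

\begin{proof}
Let $U$ be the kernel of $\SL_n(\Z_p)\to\SL_n(\Z/p^2\Z)$. It is a uniform
group, and $U/p^{N-2}U$ is a $p$-subgroup of $\SL_n(\Z/p^N\Z)$ whose index
does not depend on $N$. By Theorem~\ref{analytic}, it suffices to recall the
classical fact that $\mathfrak g=\mathfrak{sl}_n(\Q_p)$ has no pre-Lie
product. If it had one, then $x\mapsto l_x$ would be a representation, with
the identity map as a $1$-cocycle. Whitehead's lemma would give $z$ with
$x\cdot z=x$ for all $x$, so that $l_z-\operatorname{ad}z$ is the identity.
This is impossible, because $\mathfrak g$ is perfect and so both $l_z$ and
$\operatorname{ad}z$ have trace zero.
\end{proof}

\section{An obstruction attached to a pair of alternating forms}\label{Sect3}

In this section $F$ is an algebraically closed field of characteristic zero.
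We begin with a known observation; see \cite{flanders} for the first part and
\cite{BS} for the second.

\begin{lemma}\label{linear}
Let $X$ and $Y$ be finite dimensional vector spaces over $F$.
\begin{itemize}
\item[(i)] If $P_0$ has maximal rank in a linear space of maps $X\to Y$, then
$P(\ker P_0)\subseteq\im P_0$ for every $P$ in this space.
\item[(ii)] If $P_1,P_2,P_3\colon X\to Y$ are linear and $P_1x,P_2x,P_3x$ are
linearly dependent for every $x$, then some nontrivial linear combination of
$P_1,P_2,P_3$ has rank at most $2$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $P_0x_1,\dots,P_0x_s$ be a basis of $\im P_0$. Suppose that $P_0x=0$
and $Px\notin\im P_0$. For all but finitely many $c\neq0$, the vectors
$(P_0+cP)x_i$ and $Px=c^{-1}(P_0+cP)x$ are independent. This contradicts
maximality.

(ii) Apply (i) to the space of maps $F^3\to Y$, $c\mapsto\sum c_iP_ix$, with
$x\in X$. A member of maximal rank has rank at most $2$. If $c\neq0$ is in
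its kernel, then its image contains the image of $\sum c_iP_i$.
\end{proof}

Let $m$ be even. Let $(V,\omega)$ be the orthogonal sum of five copies
$V_1,\dots,V_5$ of $F^m$ with its standard symplectic form, and let $e_i$ be
the projection onto $V_i$. Put $W=F^2$ and $z_i=(1,i)\in W$. Define an
alternating map $\beta\colon V\times V\to W$ by
$$\beta(x,y)=\sum_{i=1}^5\omega(e_ix,e_iy)z_i .$$
Let $\cS$ be the space of alternating bilinear products
$*\colon V\times V\to V$ such that
\begin{equation}\label{closed}
\beta(x*y,w)+\beta(y*w,x)+\beta(w*x,y)=0 .
\end{equation}
It is defined by linear equations with integer coefficients.

Fix a bilinear map $f\colon V\times V\to W$ with
$f(x,y)-f(y,x)=\beta(x,y)$. Let $\cS_f$ be the subspace of those $*\in\cS$
for which there is a bilinear product $\cdot$ on $V$ satisfying
\begin{equation}\label{compatible}
x\cdot y-y\cdot x=x*y,\qquad f(x,y\cdot w)-f(y,x\cdot w)=f(x*y,w).
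\end{equation}
Our aim is a lower bound for the codimension of $\cS_f$ that does not depend
on $f$. Let $d$ be the least positive integer with $\dim\cS/\cS_f<d^3$. Thus
\begin{equation}\label{principle}
\mbox{any $d^3$ linear functionals on $\cS$ that vanish on $\cS_f$ are
dependent.}
\end{equation}
In Lemmas~\ref{kernel}--\ref{three} we assume that $m>1000d$. This will lead
to a contradiction.

For $\lambda\in W^*$ put $f_\lambda=\lambda\circ f$, and define
$\theta_\lambda,g_\lambda\in\End V$ by
$$f_\lambda(v,x)=\omega(v,\theta_\lambda x),\qquad
f_\lambda(x,v)=\omega(v,g_\lambda x).$$
If $\dagger$ denotes the adjoint with respect to $\omega$, then
\begin{equation}\label{adjoint}
g_\lambda=-\theta_\lambda^\dagger,\qquad
\theta_\lambda-g_\lambda=\theta_\lambda+\theta_\lambda^\dagger
=\sum_i\lambda(z_i)e_i .
\end{equation}
Multiplying on both sides by $e_i$, we see that
\begin{equation}\label{half}
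\rk(e_i\theta_\lambda)\geq m/2\quad\mbox{and}\quad\rk(e_ig_\lambda)\geq m/2
\qquad\mbox{if }\lambda(z_i)\neq0 .
\end{equation}

We shall test functionals on the following products. For a trilinear form
$\tau$ on $V_i$, put
$$\hat\tau(x,y,w)=\tau(x,y,w)+\tau(y,x,w)-\tau(x,w,y)-\tau(w,x,y),$$
and define $*_\tau$ by $\omega(y*_\tau w,x)=\hat\tau(e_ix,e_iy,e_iw)$. This
product has values in $V_i$. The form $\hat\tau$ is alternating in $y,w$ and
its cyclic sum is zero. Hence $*_\tau\in\cS$.

\begin{lemma}\label{kernel}
Let $0\neq\lambda\in W^*$. Then $\dim\ker g_\lambda\leq m+15d$. If
$\dim\ker g_\lambda>15d$, then there is an index $i$ with $\lambda(z_i)=0$
and $\rk(g_\lambda e_i)<3d$.
\end{lemma}

\begin{proof}
Let $K=\ker g_\lambda$, so that $f_\lambda(K,V)=0$. By (\ref{compatible}), we
have $f_\lambda(y*w,x)=0$ for all $y,w\in K$, $x\in V$ and $*\in\cS_f$.

Suppose that $\dim e_iK\geq3d$. If also $\rk(e_i\theta_\lambda)\geq3d$, then
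we can choose $x_a\in V$ and $y_b,w_c\in K$, for $1\leq a,b,c\leq d$, such
that the $3d$ vectors $e_i\theta_\lambda x_a$, $e_iy_b$, $e_iw_c$ are
independent. The functional $*\mapsto f_\lambda(y_b*w_c,x_a)$ takes the value
$\hat\tau(e_i\theta_\lambda x_a,e_iy_b,e_iw_c)$ at $*_\tau$. Taking for
$\tau$ products of three linear forms dual to the chosen vectors, we see that
these $d^3$ functionals are independent. This contradicts (\ref{principle}).

Hence $\rk(g_\lambda e_i)=\rk(e_i\theta_\lambda)<3d$, and (\ref{half}) gives
$\lambda(z_i)=0$. The latter holds for at most one $i$. Both assertions now
follow from $\dim K\leq\sum_i\dim e_iK$.
\end{proof}

Let $\lambda_1,\lambda_2$ be the coordinate functionals of $W$, so that
$\lambda_1(z_i)=1$ and $\lambda_2(z_i)=i$. We write $f_s,\theta_s,g_s$ for
the objects attached to $\lambda_s$. By Lemma~\ref{kernel}, the subspace
$V'=g_2^{-1}(\im g_1)$ has codimension at most $15d$. Choose $\Phi\in\End V$
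such that $g_2=g_1\Phi$ on $V'$. Then
\begin{equation}\label{Phi}
f_2(x,v)=f_1(\Phi x,v)\qquad(x\in V',\ v\in V).
\end{equation}
The next lemma eliminates the unknown product from (\ref{compatible}). The
symbol $\cyc$ denotes the sum over the cyclic permutations of $x,y,w$.

\begin{lemma}\label{identity}
For $x,y,w\in V'$, the functional
$$\Omega_{x,y,w}(*)=\cyc\Bigl(f_2(y*w,\Phi x)
-f_1(\Phi y*w+y*\Phi w,\Phi x)+f_1(x,\Phi y*\Phi w)\Bigr)$$
vanishes on $\cS_f$.
\end{lemma}

\begin{proof}
Let $*\in\cS_f$, let $\cdot$ be as in (\ref{compatible}), and put
$T(x,y,w)=f(x,y\cdot w)$ and $T_s=\lambda_s\circ T$. For all $x,y,w\in V$,
\begin{eqnarray}
T(x,y,w)-T(y,x,w)&=&f(x*y,w),\label{T1}\\
T(x,y,w)-T(x,w,y)&=&f(x,y*w).\label{T2}
\end{eqnarray}
Consequently,
$$T(w,x,y)-T(y,x,w)=f(w*x,y)-f(x,y*w)+f(x*y,w).$$
Now let $x,y,w\in V'$. Using (\ref{T1}) and (\ref{Phi}), then rotating the
variables in each term, and then using the last equality, we get
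\begin{eqnarray*}
\lefteqn{\cyc f_2(y*w,\Phi x)}\\
&=&\cyc\bigl(T_1(\Phi y,w,\Phi x)-T_1(\Phi w,y,\Phi x)\bigr)\\
&=&\cyc\bigl(T_1(\Phi w,x,\Phi y)-T_1(\Phi y,x,\Phi w)\bigr)\\
&=&\cyc\bigl(f_1(\Phi w*x,\Phi y)-f_1(x,\Phi y*\Phi w)
+f_1(x*\Phi y,\Phi w)\bigr).
\end{eqnarray*}
Rotating the variables in the first and the third term gives the assertion.
\end{proof}

\begin{lemma}\label{quadratic}
For every $i$ there is a nonzero polynomial $h_i$ of degree at most $2$ such
that $\rk(e_ih_i(\Phi))\leq80d$.
\end{lemma}

\begin{proof}
Consider the five maps from $V$ to $V_i$ given by
$$P_0=e_i,\quad P_1=e_i\Phi,\quad R_0=e_i\theta_2\Phi,\quad
R_1=-e_i\theta_1\Phi,\quad R_2=e_ig_1 .$$
For a trilinear form $\tau$ on $V_i$ we have
\begin{equation}\label{Omega}
\Omega_{x,y,w}(*_\tau)=\cyc\ \sum_{s,t\in\{0,1\}}
\hat\tau(R_{s+t}x,P_sy,P_tw).
\end{equation}
We claim that, for each $k\in\{0,1,2\}$, some nontrivial linear combination
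of $P_0,P_1,R_k$ has rank at most $32d$.

Suppose that this fails for some $k$. We choose vectors
$$y_1,\dots,y_d,\ w_1,\dots,w_d,\ x_1,\dots,x_d\in V',$$
in this order. At each step let $Y$ be the span of the images, under all five
maps, of the vectors already chosen. We choose the next vector $v$ so that
$P_0v,P_1v,R_kv$ are independent modulo $Y$. If there were no such $v$, then
Lemma~\ref{linear}(ii), applied to the induced maps $V'\to V_i/Y$, would give
a nontrivial combination of rank at most $2+\dim Y+\dim V/V'\leq32d$.

Write $k=s_0+t_0$ with $s_0,t_0\in\{0,1\}$. The $4d$ vectors $P_sy_b$,
$P_tw_c$ are independent. Let $\eta_b$ be a linear form on $V_i$ that is $1$
on $P_{s_0}y_b$ and $0$ on the rest of these vectors, and let $\zeta_c$ be
defined in the same way from $P_{t_0}w_c$. Let $\xi_a$ be a linear form that
is $1$ on $R_kx_a$, and vanishes on $P_0x_a$, on $P_1x_a$, and on all five
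images of every vector chosen before $x_a$.

Take $\tau=\xi_a\otimes\eta_b\otimes\zeta_c$, and evaluate (\ref{Omega}) at
$(x_{a'},y_{b'},w_{c'})$. If $a'<a$, then $\xi_a$ kills every argument, and
the value is $0$. If $a'=a$, the only terms that can survive are those in
which $\xi_a$ is applied to some $R_{s+t}x_a$. Their sum is
$$\sum_{s,t}\xi_a(R_{s+t}x_a)
\bigl(\eta_b(P_sy_{b'})\zeta_c(P_tw_{c'})
-\eta_b(P_tw_{c'})\zeta_c(P_sy_{b'})\bigr)=\delta_{bb'}\delta_{cc'}.$$
So the matrix of values is unitriangular, and the $d^3$ functionals
$\Omega_{x_a,y_b,w_c}$ are independent. By Lemma~\ref{identity}, this
contradicts (\ref{principle}). The claim follows.

If one of the three combinations does not involve $R_k$, then it provides
$h_i$ of degree at most $1$. Otherwise each $R_k$ differs from a combination
of $P_0,P_1$ by a map of rank at most $32d$. By (\ref{adjoint}),
$$e_ig_1=R_2,\qquad e_ig_1\Phi=-R_1-P_1,\qquad e_ig_2\Phi=R_0-iP_1 .$$
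Also $\rk(g_2-g_1\Phi)\leq15d$. Hence there are polynomials $u_0,u_1,u_2$ of
degree at most $1$ such that $e_ig_1\Phi^l-e_iu_l(\Phi)$ has rank at most
$32d$ for $l=0,1$, and at most $47d$ for $l=2$. By (\ref{half}), $u_0\neq0$.
Let $l=2-\deg u_0$ and $h_i(X)=u_0(X)X^l-u_l(X)$. This polynomial has degree
exactly $2$, and $\rk(e_ih_i(\Phi))\leq32d+47d$.
\end{proof}

Put $V_i'=\{x\in V_i\mid f(x,V)\subseteq Fz_i\}$. This is the kernel on $V_i$
of $g_\lambda$, for any $\lambda\neq0$ with $\lambda(z_i)=0$. Call the index
$i$ \emph{good} if $\dim V_i/V_i'<3d$.

\begin{lemma}\label{three}
At least three indices are good.
\end{lemma}

\begin{proof}
Let $h$ be the least common multiple of $h_1,\dots,h_5$. It has at most ten
roots, each of multiplicity at most $2$. Since $h(\Phi)=\sum_ie_ih(\Phi)$,
Lemma~\ref{quadratic} gives
$$5m-400d\leq\dim\ker h(\Phi)\leq2\sum_{h(\mu)=0}\dim\ker(\Phi-\mu).$$
Now $V'\cap\ker(\Phi-\mu)\subseteq\ker g_{\lambda_2-\mu\lambda_1}$. So, by
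Lemma~\ref{kernel}, $\dim\ker(\Phi-\mu)$ is at most $m+30d$, and it is at
most $30d$ unless $\mu$ is a good index. With at most two good indices we
would get $5m-400d\leq2(2m+300d)$, that is, $m\leq1000d$.
\end{proof}

\begin{theorem}\label{codim}
Let $m\geq2000$ be even and let $n=\dim V=5m$. For every bilinear map $f$
with $f(x,y)-f(y,x)=\beta(x,y)$ we have $\dim\cS/\cS_f\geq10^{-12}n^3$.
\end{theorem}

\begin{proof}
If $m\leq1000d$, then
$\dim\cS/\cS_f\geq(d-1)^3\geq(m/2000)^3=10^{-12}n^3$. So suppose that
$m>1000d$. By Lemma~\ref{three}, there are three good indices. From now on we
only use that the $z_i$ are pairwise independent and that $\lambda_1(z_i)=1$.
We may therefore call these indices $1,2,3$. Choose nonzero scalars $c_i$
such that the vectors $\hat z_i=c_iz_i$ satisfy
$\hat z_1+\hat z_2+\hat z_3=0$.

Let $\tau$ be a trilinear form on $V_1\times V_2\times V_3$. For $x\in V_1$,
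$y\in V_2$, $w\in V_3$, define $y*w\in V_1$, $w*x\in V_2$ and $x*y\in V_3$ by
$$c_1^{-1}\omega(y*w,x)=c_2^{-1}\omega(w*x,y)=c_3^{-1}\omega(x*y,w)
=\tau(x,y,w).$$
Extend $*$ to an alternating product that is zero on all other pairs of
summands. Then (\ref{closed}) holds, and we get an embedding of
$(V_1\otimes V_2\otimes V_3)^*$ in $\cS$.

Suppose that this product lies in $\cS_f$, and let $T$ be as in the proof of
Lemma~\ref{identity}. Let $\psi_i$ be the restriction of $e_i\theta_1$ to
$V_i$. By (\ref{adjoint}), $\psi_i+\psi_i^\dagger=1$. Fix $x\in V_1'$,
$y\in V_2'$, $w\in V_3'$ and put $\tau_0=\tau(x,y,w)$ and
$$\tau_1=\tau(\psi_1x,y,w),\quad\tau_2=\tau(x,\psi_2y,w),\quad
\tau_3=\tau(x,y,\psi_3w).$$
Both $f(V_i',V)$ and $\beta(V_i',V)$ lie in $Fz_i$, hence so does
$f(V,V_i')$. Therefore
$$f(y*w,x)=\tau_1\hat z_1,\qquad f(w*x,y)=\tau_2\hat z_2,\qquad
f(x*y,w)=\tau_3\hat z_3,$$
and $f(x,y*w)=(\tau_1-\tau_0)\hat z_1$. By (\ref{T1}),
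\begin{eqnarray*}
T(x,y,w)-T(y,x,w)&=&-\tau_3(\hat z_1+\hat z_2),\\
T(x,w,y)-T(w,x,y)&=&\tau_2(\hat z_1+\hat z_3).
\end{eqnarray*}
A value of $T$ with first argument in $V_i'$ lies in $Fz_i$. It follows that
$T(x,y,w)=-\tau_3\hat z_1$ and $T(x,w,y)=\tau_2\hat z_1$. Now (\ref{T2})
yields $\tau_1+\tau_2+\tau_3=\tau_0$. In other words, $\tau$ vanishes on
$\Theta(V_1'\otimes V_2'\otimes V_3')$, where
$$\Theta=\psi_1\otimes1\otimes1+1\otimes\psi_2\otimes1
+1\otimes1\otimes\psi_3-1 .$$
With respect to the form $\omega^{\otimes3}$ on $V_1\otimes V_2\otimes V_3$,
we have $\Theta+\Theta^\dagger=3-2=1$. Thus $\rk\Theta\geq m^3/2$. The
subspace $V_1'\otimes V_2'\otimes V_3'$ has codimension at most $9dm^2$.
Hence
$$\dim\cS/\cS_f\geq m^3/2-9dm^2>d^3,$$
which contradicts the choice of $d$.
\end{proof}

\section{Groups of class three that are not IYB groups}\label{Sect4}

In this section we answer Questions I) and II). We fix a prime $p$ and take
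for $F$ an algebraic closure of $\Q_p$.

The idea is to place a product $*\in\cS$, multiplied by $p^N$, in a Lie ring
of exponent $p^{2N}$. After division by $p^N$, a pre-Lie product on this ring
gives an approximate solution of (\ref{compatible}). Such approximate
solutions need not stay bounded as $N$ grows. To control them we add a second
alternating map $\beta'$, which is generic.

For a bilinear map $f$ from $V\times V$ to any vector space, let $\delta_f$
be the linear map that sends a symmetric bilinear map
$s\colon V\times V\to V$ to
$$(\delta_fs)(x,y,w)=f(x,s(y,w))-f(y,s(x,w)).$$
The dimension count that opens the next proof is of the kind used in
\cite{BGH} to construct $p$-groups without large abelian subgroups.

\begin{lemma}\label{generic}
Let $k\geq1$, $V=F^n$ and $W'=F^{6k}$. If $n$ is large enough, then there is
an alternating bilinear map $\beta'\colon V\times V\to W'$ with integer
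coefficients such that $\dim\ker\delta_{f'}\leq2n^3/k$ for every bilinear
$f'$ with $f'(x,y)-f'(y,x)=\beta'(x,y)$.
\end{lemma}

\begin{proof}
Let $u=\lceil n/(2k)\rceil$. The pairs of subspaces $Y\subseteq V$,
$Z\subseteq W'$ with $\dim Y=u$ and $\dim Z=k$ form a variety of dimension at
most $un+5k^2$. For each pair, the inclusion $\beta'(Y,Y)\subseteq Z$ imposes
$$5k\,u(u-1)/2\geq u(5n/4-5k/2)$$
independent linear conditions on $\beta'$. For large $n$ this exceeds
$un+5k^2$. The maps $\beta'$ that satisfy such an inclusion then lie in a
proper Zariski closed set. We choose $\beta'$ with integer coefficients
outside this set. We also assume that $n\geq2k^2$.

Let $f'$ be as in the statement, and let $K\subseteq V$ be a subspace of
dimension at least $n/k$. Then some map $f'(x,-)\colon K\to W'$ has rank
greater than $k$. Otherwise, by Lemma~\ref{linear}(i), the kernel $Y$ and the
image $Z$ of one of maximal rank would satisfy $f'(V,Y)\subseteq Z$. Then
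$\beta'(Y,Y)\subseteq Z$ with $\dim Y\geq n/(2k)$ and $\dim Z\leq k$, which
has been excluded.

Starting with $K=V$ and using this repeatedly, we find $x_1,\dots,x_l$ with
$l\leq n/k$ such that the common kernel $K_0$ of the maps $f'(x_i,-)$ has
dimension less than $n/k$. Suppose that $s\in\ker\delta_{f'}$ and
$s(x_i,V)=0$ for all $i$. Then $f'(x_i,s(y,w))=f'(y,s(x_i,w))=0$, so $s$ has
values in $K_0$. Hence
$\dim\ker\delta_{f'}\leq ln^2+n^2\dim K_0\leq2n^3/k$.
\end{proof}

The unbounded part that remains will be handled by counting transcendence
degrees.

\begin{lemma}\label{limit}
Let $a(\xi)$ and $b(\xi)$ be matrices with the same number of columns, whose
entries are polynomials over $\Q$ in $D$ variables. Let $\xi_N\to\xi$ in
$\Q_p^D$. Let $u_N$ be vectors over $\Q_p$ such that $b(\xi_N)u_N$ is bounded
and $a(\xi_N)u_N$ converges to $h$. Then $h\in\im a(\xi)+y$ for some vector
$y$ such that the coordinates of $\xi$ and $y$ generate a field of
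transcendence degree at most $D+\dim\ker b(\xi)$ over $\Q$.
\end{lemma}

\begin{proof}
Put $\kappa=\dim\ker b(\xi)$. Choose a nonzero minor of $b(\xi)$ of maximal
size, and delete the other rows of $b$. After reordering the columns, we may
write $b=(b_1\ b_2)$, $a=(a_1\ a_2)$ and $u_N=(u_N',u_N'')$, where $b_1(\xi)$
is invertible and $u_N''$ has $\kappa$ coordinates. For large $N$ the vectors
$c_N=b_1(\xi_N)^{-1}b(\xi_N)u_N$ are defined and bounded. Passing to a
subsequence, we may assume that they converge to some $c$. We have
$$a(\xi_N)u_N=a_1(\xi_N)c_N+y_N,\quad\mbox{where}\quad
y_N=(a_2-a_1b_1^{-1}b_2)(\xi_N)\,u_N''.$$
Hence $y_N$ converges to $y=h-a_1(\xi)c$. The coordinates of $(\xi_N,y_N)$
are the values at $(\xi_N,u_N'')$ of fixed rational functions over $\Q$ in
$D+\kappa$ variables. Any $D+\kappa+1$ of these functions satisfy a
nontrivial polynomial relation over $\Q$. By continuity, the corresponding
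coordinates of $(\xi,y)$ satisfy it too.
\end{proof}

We now define the Lie rings. Let $k=4\cdot10^{12}$ and $c=6k+2$. Choose an
even $m\geq2000$ so large that Lemma~\ref{generic} applies to $n=5m$ and that
\begin{equation}\label{size}
D+\frac{2n^3}{k}+3<10^{-12}n^3,\qquad\mbox{where }D=cn^2+2c^2n .
\end{equation}
Let $\beta$ and $\cS$ be as in Section~\ref{Sect3}, and let $\beta'$ be as in
Lemma~\ref{generic}. Choose a basis of $\cS$ that consists of products with
integer coefficients. Since $\Z_p$ is uncountable, there is a product
$*\in\cS$ whose coordinates in this basis lie in $\Z_p$ and are algebraically
independent over $\Q$. We fix such a product. For $N\geq1$ put
$$L_N=(\Z/p^{2N}\Z)^n\oplus Z_N,\qquad
Z_N=(\Z/p^{2N}\Z)^2\oplus(\Z/p^N\Z)^{6k}.$$
We let $Z_N$ be central and, for $x,y$ in the first summand, we define
\begin{equation}\label{bracket}
[x,y]=\bigl(p^N\,x*y,\ \beta(x,y),\ \beta'(x,y)\bigr).
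\end{equation}
Then $[[x,y],w]=(0,\,p^N\beta(x*y,w),\,0)$. So the Jacobi identity follows
from (\ref{closed}), and $L_N$ is a nilpotent Lie ring of class at most $3$.

\begin{lemma}\label{noprelie}
Let $q$ be a positive integer. There are only finitely many $N$ for which
$(L_N,+,q[\ ,\ ])$ has a pre-Lie product.
\end{lemma}

\begin{proof}
Suppose that such a product exists for infinitely many $N$, and consider only
these $N$. For $x,y$ in the first summand write
$$x\cdot y=\bigl(\mu_N(x,y),\,f_N(x,y),\,f_N'(x,y)\bigr).$$
We lift the three components to $\Z_p$-bilinear maps on $\Z_p^n$ in such a
way that, when the transposed map is subtracted from each of them, the
results are exactly $qp^N*$, $q\beta$ and $q\beta'$. To do so, lift the
entries on and above the diagonal arbitrarily, and let these equalities
define the others. Then
$$\mu_N(x,y)=p^N\Bigl(s_N(x,y)+\frac q2\,x*y\Bigr)$$
for a symmetric bilinear map $s_N$ over $\Q_p$. For $x$ in the first summand
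and $z\in Z_N$, let $\chi_N(x,z)$ and $\chi_N'(x,z)$ be the $Z_N$-components
of $x\cdot z$ and $z\cdot x$. Lift them to bilinear maps
$\Z_p^n\times\Z_p^c\to\Z_p^c$. The coefficients of
$$\xi_N=(f_N,f_N',\chi_N,\chi_N')$$
form a point of $\Z_p^D$. Passing to a subsequence, we may assume that
$\xi_N$ converges to $\xi=(f,f',\chi,\chi')$. Then
$f(x,y)-f(y,x)=q\beta(x,y)$ and $f'(x,y)-f'(y,x)=q\beta'(x,y)$.

Write $\tilde f=(f,f')$. Let $\eta$ and $\eta'$ be the components in $W$ and
$W'$ of the trilinear map
$$\chi(x,\tilde f(y,w))-\chi(y,\tilde f(x,w))
-\chi'\bigl(w,\tilde f(x,y)-\tilde f(y,x)\bigr).$$
Their coefficients are polynomials in $\xi$ with integer coefficients. Let
$\eta_N,\eta_N'$ be obtained in the same way from $\xi_N$. Finally, for any
bilinear map $g$ put
$$H_g(*)(x,y,w)=\tfrac12g(x,y*w)-\tfrac12g(y,x*w)-g(x*y,w).$$
Take the $Z_N$-component of the identity
$x\cdot(y\cdot w)-y\cdot(x\cdot w)=q[x,y]\cdot w$, for $x,y,w$ in the first
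summand, and divide the resulting congruences by $p^N$. We find that
\begin{eqnarray*}
\delta_{f_N}s_N+p^{-N}\eta_N+qH_{f_N}(*)&&
\mbox{has coefficients in }p^N\Z_p,\\
\delta_{f_N'}s_N+p^{-N}\eta_N'+qH_{f_N'}(*)&&
\mbox{has coefficients in }\Z_p.
\end{eqnarray*}
So we can apply Lemma~\ref{limit} with
$$a(\xi)(s,t)=\delta_fs+t\eta,\qquad b(\xi)(s,t)=\delta_{f'}s+t\eta',\qquad
u_N=(s_N,p^{-N})$$
and $h=-qH_f(*)$. By Lemma~\ref{generic}, applied to $f'/q$, we have
$\dim\ker b(\xi)\leq2n^3/k+1$. Hence there is a trilinear map $\upsilon$ such
that
\begin{equation}\label{membership}
H_f(*)\in\im\delta_f+F\eta+F\upsilon,
\end{equation}
and the field $F_0$ generated by the coefficients of $\xi$ and $\upsilon$ has
transcendence degree at most $D+2n^3/k+1$.

Writing the unknown product in (\ref{compatible}) as $s(x,y)+\frac12x*y$ with
$s$ symmetric, one sees that $\cS_{f/q}$ is the preimage in $\cS$ of
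$\im\delta_f$ under $H_f$. Thus the elements of $\cS$ that satisfy
(\ref{membership}) form a subspace, defined over $F_0$, of dimension at most
$\dim\cS_{f/q}+2$. This subspace contains our product $*$, whose coordinates
are algebraically independent over $\Q$. Therefore
$$\dim\cS\leq(D+2n^3/k+1)+(\dim\cS_{f/q}+2).$$
In view of (\ref{size}), this contradicts Theorem~\ref{codim}.
\end{proof}

\begin{theorem}\label{main}
For every prime $p$ and every $j\geq1$ there is a finite $p$-group of
nilpotency class $3$ that is not a subgroup of index at most $j$ in any IYB
group.
\end{theorem}

\begin{proof}
Let $\Lambda$ be the free nilpotent Lie $\Z_p$-algebra of class $3$ on $n+c$
generators. It is a free $\Z_p$-module of finite rank, and it maps onto every
$L_N$. By (U1), the module $\Lambda$ with the bracket $12p[\ ,\ ]$ is a
uniform group $U$. This group is nilpotent of class $3$, and its
multiplication is
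$$x\circ y=x+y+6p[x,y]+12p^2[x-y,[x,y]].$$
The coefficients are integers. So the same formula makes $L_N$ a finite
$p$-group $G_N$ of class at most $3$. With this group structure and the
bracket $12p[\ ,\ ]$, the set $L_N$ is a Lie quotient of $U$.

The group $U$ does not depend on $N$. By Theorem~\ref{transfer}, there is $q$
such that $(L_N,+,12pq[\ ,\ ])$ has a pre-Lie product whenever $G_N$ is a
subgroup of index at most $j$ in an IYB group. By Lemma~\ref{noprelie}, this
happens for only finitely many $N$. For every other $N$ the group $G_N$ has
the required property. Its class is exactly $3$, because groups of class at
most $2$ are IYB groups \cite{CJR}.
\end{proof}

Groups of class $3$ are metabelian. So the case $j=1$ answers both questions
of the introduction.

\begin{corollary}\label{answer}
For every prime $p$ there are infinitely many finite metabelian $p$-groups of
class $3$ that are not IYB groups, that is, are not multiplicative groups of
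left braces.
\end{corollary}

Since Sylow subgroups of class at most $2$ suffice for a finite solvable
group to be an IYB group \cite{MBJ}, Corollary~\ref{answer} shows that $2$ is
the exact bound on the nilpotency class, at every prime, that guarantees the
IYB property.

\end{document}
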